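\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem*{thmCI}{Theorem CI}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short proofs for Hilbert transforms on Coxeter groups and buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Non-commutative Cotlar identities, Fourier multipliers, Coxeter groups, buildings}
\subjclass[2020]{Primary: 46L52; Secondary: 20E42, 20F55}

\begin{abstract}
Lu and Xia constructed $L_p$-bounded Hilbert transforms on Coxeter groups and on groups acting on buildings that satisfy a nested condition. We give short proofs of their three main theorems in full generality. For buildings, the Cotlar identity is obtained by following a gallery until it first meets one of two disjoint residues. No apartment and no tree is used. We also show that the sign of a half-space is an $L_p$-bounded Fourier multiplier on every finitely generated Coxeter group.
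\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert transform on $\mathbb{R}$ is, up to a constant, the Fourier multiplier whose symbol is the sign function. Cotlar \cite{Cot} derived its $L_p$-boundedness from a quadratic identity that allows one to pass from $p$ to $2p$. Mei and Ricard \cite{MR} carried this method over to amalgamated free products. Gonz\'alez-P\'erez, Parcet and Xia \cite{GPX} then expressed the identity as a condition on the symbol $m$ of a Fourier multiplier $T_m$ on a group von Neumann algebra $\LL G$. We need the following case of their result.

\begin{thmCI}[{\cite[Theorem A]{GPX}}]
Let $G_0$ be an open subgroup of a unimodular locally compact group $G$, and let $m:G\to\{\pm1\}$ be left $G_0$-invariant. Suppose that
\begin{equation}\label{cotlar}\tag{Cotlar}
\big(m(g)-m(h)\big)\big(m(g^{-1}h)-m(g^{-1})\big)=0
\end{equation}
for all $g\in G\setminus G_0$ and $h\in G$. Then $T_m$ is bounded on $L_p(\LL G)$ for $1<p<\infty$.
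\end{thmCI}

In \cite{GPX}, such symbols are produced from actions on trees and tree-like spaces. Lu and Xia \cite{LX} produced them from Coxeter complexes and buildings. For variants of the identity on graph products and on hyperbolic groups, see \cite{LX2,Mei}. The purpose of this note is to simplify the proofs of Theorems A, B and C of \cite{LX}, which we now state. None of the results of \cite{LX} is used in our arguments.

\subsection*{Hilbert transforms on Coxeter groups}
Let $(W,S)$ be a Coxeter system with $S$ finite, Coxeter matrix $(\mathrm{m}_{st})$ and length function $l$. We identify $W$ with the set of chambers of its Coxeter complex, or of its Davis complex. For $s\in S$, the two sides of the wall $H_s$ are
\[
H_s^+=\{w\in W: l(sw)>l(w)\},\qquad H_s^-=\{w\in W: l(sw)<l(w)\}.
\]
Let $m_W^s$ be the function equal to $\pm1$ on $H_s^\pm$. The group $W$ satisfies the \emph{nested condition relative to $s$} if, for each $g\in W$, one of the sets $gH_s^+$, $gH_s^-$ is contained in one of the sets $H_s^+$, $H_s^-$. (The six cases listed in \cite{LX} arise by separating equalities from strict inclusions.)

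\begin{thmA}
Suppose that $W$ satisfies the nested condition relative to $s$, and let $\Stab_{H_s^+}=\{g\in W: gH_s^+=H_s^+\}$. Then:
\begin{enumerate}
\item[(i)] $m_W^s$ satisfies \eqref{cotlar} for all $g\in W\setminus\Stab_{H_s^+}$ and $h\in W$;
\item[(ii)] $m_W^s$ is left $\Stab_{H_s^+}$-invariant.
\end{enumerate}
Hence $T_{m_W^s}$ is bounded on $L_p(\LL W)$ for $1<p<\infty$.
\end{thmA}

By Selberg's lemma, every $W$ has a torsion-free subgroup of finite index \cite[Corollary D.1.4]{Dav}, and we may take it to be normal. The next theorem therefore applies to all Coxeter systems.

\begin{thmB}
Let $s\in S$, and let $W_0$ be a torsion-free subgroup of finite index in $W$ with $sW_0s=W_0$. Write $W=\bigsqcup_{i=1}^k w_iW_0$, and put $m(w_ih)=m_W^s(h)$ for $h\in W_0$. Then $T_m$ is bounded on $L_p(\LL W)$ for $1<p<\infty$.
\end{thmB}

A few more lines show that $T_{m_W^s}$ itself is always bounded (Corollary \ref{cor:all}). This is not stated in \cite{LX}, and it is not needed for the three theorems.

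\subsection*{Hilbert transforms on groups acting on buildings}
Let $(\Delta,\delta)$ be a building of type $(W,S)$, and let a group $G$ act on $\Delta$ preserving the Weyl distance $\delta$. For a chamber $C_0$ and $u\in S$, put
\[
m_G^u(g)=m_W^u\big(\delta(C_0,gC_0)\big).
\]
In \cite{LX} this symbol is defined by choosing an isometry $\phi:W\to\Delta$ with $\phi(1)=C_0$ and $gC_0\in\phi(W)$, and asking which of the sets $\phi(H_u^\pm)$ contains $gC_0$. The two definitions agree, since $\phi(w)=gC_0$ forces $w=\delta(C_0,gC_0)$. For $J\subseteq S$, we write $W_J$ for the subgroup generated by $J$.

\begin{thmC}
Suppose that $W$ satisfies the nested condition relative to $u$, that $G$ is locally compact and unimodular, and that $g\mapsto gC_0$ is continuous for the discrete topology on $\Delta$. Put
\[
J=\{t\in S:\mathrm{m}_{ut}=2\},\qquad G_0=\{g\in G:\delta(C_0,gC_0)\in W_J\}.
\]
Then:
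\begin{enumerate}
\item[(i)] $G_0$ is an open subgroup, and $m_G^u$ satisfies \eqref{cotlar} for all $g\in G\setminus G_0$ and $h\in G$;
\item[(ii)] $m_G^u$ is left $G_0$-invariant.
\end{enumerate}
Hence $T_{m_G^u}$ is bounded on $L_p(\LL G)$ for $1<p<\infty$.
\end{thmC}

The proof in \cite{LX} translates each of the six nested positions into a form of reduced word. It then establishes, case by case, a transitivity property for inclusions of roots lying in three different apartments. We replace all of this by one observation: the sign seen from a chamber $C$ cannot change along a gallery that avoids the $J$-residue of $C$. Given two disjoint residues, any chamber can be joined to one of them while avoiding the other. These two alternatives are the two factors of \eqref{cotlar}.

The closest earlier argument is the proof of \cite[Theorem B]{GPX}, which follows the unique arc between two points of a tree-like space. Ours is a variant in which the base point becomes a connected set and paths need not be unique. This is why we need not construct a tree from $\Delta$, as one would in order to apply that theorem (see \cite{HP} for tree-like decompositions of buildings). In the right-angled case, the separating role of residues is familiar from \cite[Corollary 2.6]{DO} and from the wings of \cite{Cap}. Lemma \ref{lem:2inf} is an implication found in \cite{LX}, and Lemma \ref{lem:finite} is a classical fact (compare \cite{BH}); we prove both. The use of torsion-freeness in Theorem B is due to Millson \cite{Mil}, see \cite[Lemma 14.1.8]{Dav}, and is the same as in \cite{LX}.

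The proof of Theorem C occupies Section \ref{sec:buildings} and does not depend on Section \ref{sec:coxeter}.

\section{Preliminaries}

\subsection{Non-commutative $L_p$-spaces}\label{sub:Lp}
As in \cite{LX}, locally compact groups are assumed separable. Let $G$ be unimodular with left regular representation $\lambda$, and let $L_p(\LL G)$ be the $L_p$-space of the Plancherel trace; see \cite{PX} for H\"older's inequality, duality and interpolation. The multiplier with symbol $m$ is given by $T_m\lambda(f)=\lambda(mf)$ for $f\in C_c(G)$. If $G_0$ is an open subgroup, the multiplier $\mathbb{E}$ with symbol $1_{G_0}$ is the trace-preserving conditional expectation onto $\LL G_0$. It is a contraction on every $L_p(\LL G)$.

For discrete $G$, let $\MM_p(G)$ be the algebra of symbols of bounded multipliers on $L_p(\LL G)$. It is invariant under left and right translations, because multiplication by $\lambda(g)$ on either side is an isometry. Thus it contains the indicator function of every coset of a subgroup. Composing with $\mathbb{E}$ shows that an element of $\MM_p(G_0)$, extended by zero, lies in $\MM_p(G)$.

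\subsection{Non-commutative Cotlar identities}
As in \cite{LX}, Theorem CI is the analytic input. For completeness we recall its proof, which is due to \cite{MR,GPX}.

\begin{proof}[Proof of Theorem CI]
Changing the sign of $m$ if necessary, assume that $m=1$ on $G_0$. For $a,b\in G$ and $g=ab^{-1}$ we have
\[
m(a)m(b)=m(g)m(b)+m(g^{-1})m(a)-m(g)m(g^{-1})+2\cdot 1_{G_0}(g)\big(1-m(b)\big).
\]
For $g\notin G_0$ this is \eqref{cotlar} with $h=a$. For $g\in G_0$ both sides equal $1$, as $m(a)=m(b)$. Since $m$ is locally constant, $T=T_m$ preserves the $*$-algebra $\lambda(C_c(G))$, which is dense in $L_p(\LL G)$ for $2\le p<\infty$. Let $x=\lambda(f)$ belong to it and let $y=Tx$. Integrating the identity against $f(a)\overline{f(b)}\lambda(ab^{-1})$ gives
\[
yy^*=T(xy^*)+T(xy^*)^*-T\big(T(xx^*)^*\big)+2\,\mathbb{E}(xx^*-xy^*).
\]
If $T$ has norm $c<\infty$ on $L_p$ and $\|x\|_{2p}=1$, H\"older's inequality yields
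\[
\|y\|_{2p}^2\le(2c+2)\|y\|_{2p}+c^2+2 .
\]
So $T$ is bounded on $L_{2p}$. As $T$ is a self-adjoint isometry of $L_2$, induction, interpolation and duality give all $1<p<\infty$.
\end{proof}

\subsection{Coxeter groups}
Recall that $l(sw)=l(w)\pm1$, and that $l(sw)<l(w)$ if and only if some reduced word for $w$ begins with $s$. For $s\ne t$, an alternating word $sts\cdots$ with at most $\mathrm{m}_{st}$ letters is reduced. If $\mathrm{m}_{st}<\infty$, a \emph{braid move} replaces a subword $sts\cdots$ with $\mathrm{m}_{st}$ letters by the word $tst\cdots$ of the same length. By Tits' theorem \cite[Theorem 3.4.2]{Dav}, any two reduced words for the same element are related by braid moves.

We say that the walls $H_s$ and $gH_s$ \emph{cross} if the map
\[
\pi_g:W\to\{\pm1\}^2,\qquad \pi_g(w)=\big(m_W^s(w),\,m_W^s(g^{-1}w)\big)
\]
is onto, that is, if all four sets $H_s^\pm\cap gH_s^\pm$ are non-empty. The nested condition says exactly that this happens for no $g\in W$.

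In Section \ref{sec:coxeter} we also use the Tits representation of $W$ on the real vector space with basis $(e_t)_{t\in S}$ and invariant form $\langle e_s,e_t\rangle=-\cos(\pi/\mathrm{m}_{st})$. The vectors $we_t$ are called \emph{root vectors}. The following facts are in \cite[\S\S5.3--5.7]{Hum}.
\begin{enumerate}
\item[(R1)] The coordinates of a root vector $\gamma$ are all $\ge0$ or all $\le0$, and we set $\sgn\gamma=1$ or $-1$ accordingly. One has $m_W^s(w)=\sgn(w^{-1}e_s)$.
\item[(R2)] A generator $t$ changes the sign of $\pm e_t$ and of no other root vector. Hence, given $v,w\in W$, only finitely many root vectors $\gamma$ satisfy $\sgn(v\gamma)\neq\sgn(w\gamma)$.
\item[(R3)] The element $gsg^{-1}$ acts by $x\mapsto x-2\langle ge_s,x\rangle ge_s$. It equals $s$ if and only if $ge_s=\pm e_s$.
\end{enumerate}

\section{Hilbert transforms on Coxeter groups}\label{sec:coxeter}

Fix $s\in S$ and write $\eps=m_W^s$. By (R1),
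\begin{equation}\label{eq:pi}
\pi_g(w)=\big(\sgn(w^{-1}e_s),\,\sgn(w^{-1}ge_s)\big).
\end{equation}
In particular, $\eps$ is left invariant under the stabilizer of $e_s$, and this stabilizer is contained in $\Stab_{H_s^+}$.

\subsection{The nested condition}

\begin{lem}\label{lem:quadrant}
If $ge_s\ne e_s$ and the walls $H_s$ and $gH_s$ do not cross, then $\eps$ satisfies \eqref{cotlar} at $(g,h)$ for every $h\in W$.
\end{lem}

\begin{proof}
Put $a=\eps(g)$ and $b=\eps(g^{-1})$. We must show that $\pi_g$ omits the value $(-a,-b)$. If $ge_s=-e_s$, this value is $(1,1)$, whereas the two coordinates in \eqref{eq:pi} are always opposite. Otherwise neither $ge_s$ nor $g^{-1}e_s$ equals $\pm e_s$, and (R2) gives
\[
\pi_g(1)=(1,b),\quad \pi_g(s)=(-1,b),\quad \pi_g(g)=(a,1),\quad \pi_g(gs)=(a,-1).
\]
So $\pi_g$ takes the three values other than $(-a,-b)$. As it is not onto, it omits that one.
\end{proof}

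\begin{proof}[Proof of Theorem A]
If $g\notin\Stab_{H_s^+}$, then $ge_s\neq e_s$, so Lemma \ref{lem:quadrant} gives (i). Part (ii) is the definition of $\Stab_{H_s^+}$. Now apply Theorem CI.
\end{proof}

\subsection{Hilbert transforms on general Coxeter groups}

\begin{lem}\label{lem:finite}
If $H_s$ and $gH_s$ cross, then $sgsg^{-1}$ is a non-trivial element of finite order.
\end{lem}

\begin{proof}
Put $r=gsg^{-1}$. By \eqref{eq:pi} we have $ge_s\ne\pm e_s$, so $sr\ne1$ by (R3). Choose $v_1,v_2,v_3,v_4\in W$ at which $\pi_g$ takes the values $(1,1)$, $(-1,-1)$, $(1,-1)$, $(-1,1)$, respectively. Let $\gamma=xe_s+y\,ge_s$ be a root vector in the plane $P$ spanned by $e_s$ and $ge_s$. If $xy\ge0$, then $v_1^{-1}\gamma$ and $v_2^{-1}\gamma$ have opposite signs. If $xy<0$, the same holds for $v_3^{-1}\gamma$ and $v_4^{-1}\gamma$. By (R2), $P$ contains only finitely many root vectors.

By (R3), $sr$ permutes these vectors, so $(sr)^ne_s=e_s$ for some $n\ge1$. Then $(sr)^n$ commutes with $s$, again by (R3). But $s(sr)^ns=(sr)^{-n}$, and so $(sr)^{2n}=1$.
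\end{proof}

\begin{proof}[Proof of Theorem B]
For $g\in W_0$, the element $(sgs)g^{-1}$ lies in the torsion-free group $W_0$. By Lemma \ref{lem:finite}, $H_s$ and $gH_s$ do not cross. By Lemma \ref{lem:quadrant}, Theorem CI applies to $\eps|_{W_0}$ and the subgroup $\{g\in W_0:ge_s=e_s\}$. Thus $\eps1_{W_0}\in\MM_p(W)$. The symbol $m$ is the sum of the left translates of $\eps1_{W_0}$ by $w_1,\dots,w_k$, so $m\in\MM_p(W)$.
\end{proof}

\begin{cor}\label{cor:all}
For every Coxeter system $(W,S)$ and every $s\in S$, the operator $T_{m_W^s}$ is bounded on $L_p(\LL W)$ for $1<p<\infty$. Consequently, Theorem B holds for an arbitrary subgroup $W_0$ of finite index.
\end{cor}

\begin{proof}
Let $t\in S$. By (R1) and (R2), the difference $\eps(w)-\eps(wt)$ is $2$ if $we_t=e_s$, is $-2$ if $we_t=-e_s$, and is $0$ otherwise. Each of the first two conditions defines either the empty set or a coset of the stabilizer of $e_s$. Hence $\eps-\eps(\cdot\,t)\in\MM_p(W)$. Translating and telescoping gives $\eps-\eps(\cdot\,v)\in\MM_p(W)$ for all $v\in W$.

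Let $N$ be a normal torsion-free subgroup of finite index. We have seen that $\eps1_N\in\MM_p(W)$. Therefore $\eps(\cdot\,v)1_N$ lies in $\MM_p(W)$, and so does its translate $\eps1_{Nv}$. Summing over the cosets $Nv$ gives $\eps\in\MM_p(W)$. Finally, $\eps1_{W_0}\in\MM_p(W)$ for every subgroup $W_0$, which gives the last assertion.
\end{proof}

\section{Hilbert transforms on groups acting on buildings}\label{sec:buildings}

\subsection{Preliminaries on buildings}
A \emph{building of type $(W,S)$} is a non-empty set $\Delta$ of chambers with a map $\delta:\Delta\times\Delta\to W$ such that, whenever $\delta(C,D)=w$ and $s\in S$:
\begin{enumerate}
\item[(B1)] $w=1$ if and only if $C=D$;
\item[(B2)] if $\delta(C',C)=s$, then $\delta(C',D)\in\{w,sw\}$, and the value is $sw$ when $l(sw)>l(w)$;
\item[(B3)] some chamber $C'$ satisfies $\delta(C',C)=s$ and $\delta(C',D)=sw$.
\end{enumerate}
One has $\delta(D,C)=\delta(C,D)^{-1}$ \cite[Corollary 5.17]{AB}. So (B2) gives, for any chamber $C$ and any chambers $D,D'$ with $\delta(D,D')=s$,
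\begin{equation}\label{eq:step}
\delta(D',C)\in\{\delta(D,C),\,s\,\delta(D,C)\},\qquad
\delta(C,D')\in\{\delta(C,D),\,\delta(C,D)s\}.
\end{equation}

For $J\subseteq S$, a \emph{$J$-gallery} is a sequence of chambers $D_0,\dots,D_n$ with $n\geq 0$ and all $\delta(D_{i-1},D_i)\in J$. A \emph{gallery} is an $S$-gallery. Two chambers $C,D$ are joined by a $J$-gallery if and only if $\delta(C,D)\in W_J$. One direction follows from \eqref{eq:step}. For the other, apply (B3) to the successive letters of a word in $J$ representing $\delta(C,D)$, and then (B1). Thus any two chambers are joined by a gallery, and the \emph{$J$-residues}
\[
R(C)=\{D\in\Delta:\delta(C,D)\in W_J\}
\]
partition $\Delta$. Any two chambers of a residue are joined by a $J$-gallery inside it.

\subsection{Buildings satisfying the nested condition}
From now on $W$ satisfies the nested condition relative to $u$. We put $J=\{t\in S:\mathrm{m}_{ut}=2\}$ and $\eps=m_W^u$. Note that $u\notin J$.

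\begin{lem}\label{lem:2inf}
For every $t\in S\setminus\{u\}$ we have $\mathrm{m}_{ut}\in\{2,\infty\}$.
\end{lem}

\begin{proof}
Suppose that $3\le \mathrm{m}_{ut}<\infty$, and let $w_0=utu\cdots=tut\cdots$, with $\mathrm{m}_{ut}$ letters on each side. At $w=1,u,tu,w_0$, the pair $(\eps(w),\eps(tw))$ equals $(1,1)$, $(-1,1)$, $(1,-1)$, $(-1,-1)$, respectively. So $H_u$ and $tH_u$ cross, contrary to the nested condition.
\end{proof}

\begin{lem}\label{lem:letter}
Let $w\in W$, and take any reduced word for $w$. Then $\eps(w)=-1$ if and only if the first letter of this word outside $J$ exists and is $u$. In particular:
\begin{enumerate}
\item[(a)] $\eps(tw)=\eps(w)$ for $t\in J$;
\item[(b)] $\eps(ws)=\eps(w)$ for $s\in S$, provided that neither $w$ nor $ws$ lies in $W_J$.
\end{enumerate}
\end{lem}

\begin{proof}
The stated property of a word is preserved by braid moves. Indeed, by Lemma \ref{lem:2inf}, a move involving $u$ only exchanges $u$ with a neighbouring letter from $J$. Any other move replaces a block not containing $u$ by a block with the same set of letters.

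If $\eps(w)=-1$, then some reduced word for $w$ begins with $u$, so by Tits' theorem all of them have the property. Conversely, if a reduced word has the property, then $u$ can be commuted to the front, so $\eps(w)=-1$.

In (a) and (b) we may assume by symmetry that $w$ is the shorter of the two elements. Adding a letter from $J$ at the beginning of a word does not change its first letter outside $J$. Nor does adding a letter at the end of a word that already contains a letter outside $J$.
\end{proof}

\subsection{Hilbert transforms on groups acting on buildings satisfying the nested condition}
For chambers $C,D$, put $\sigma(C,D)=\eps(\delta(C,D))$. By \eqref{eq:step}, parts (a) and (b) of Lemma \ref{lem:letter} give, respectively:
\begin{enumerate}
\item[(A)] $\sigma(\cdot\,,D)$ is constant on each $J$-residue;
\item[(B)] $\sigma(C,\cdot\,)$ is constant along every gallery that avoids $R(C)$.
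\end{enumerate}

\begin{proof}[Proof of Theorem C]
Write $m=m_G^u$ and $C=C_0$. The group $G$ permutes the $J$-residues, and $G_0=\{g:gC\in R(C)\}$ is the stabilizer of $R(C)$. So $G_0$ is a subgroup, and it is open because the orbit map is continuous. Since $G$ preserves $\delta$, we have
\[
m(g^{-1}h)=\sigma(gC,hC)\qquad(g,h\in G).
\]
For $g\in G_0$, the right-hand side equals $\sigma(C,hC)=m(h)$ by (A). This proves (ii).

Now let $g\notin G_0$ and $h\in G$, and put $D=gC$ and $E=hC$. The residues $R(C)$ and $R(D)$ are disjoint. Follow a gallery from $E$ towards $C$, and stop at its first chamber in $R(C)\cup R(D)$.
\begin{itemize}
\item If this chamber is in $R(D)$, continue inside $R(D)$ to $D$. We obtain a gallery from $E$ to $D$ avoiding $R(C)$. By (B), $\sigma(C,E)=\sigma(C,D)$, that is, $m(h)=m(g)$.
\item If it is in $R(C)$, continue inside $R(C)$ to $C$. We obtain a gallery from $E$ to $C$ avoiding $R(D)$. By (B), $\sigma(D,E)=\sigma(D,C)$, that is, $m(g^{-1}h)=m(g^{-1})$.
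\end{itemize}
In either case one factor of \eqref{cotlar} vanishes. This proves (i), and Theorem CI gives the boundedness of $T_m$.
\end{proof}

\end{document}
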